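\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\SN{\mathsf{SN}}
\newcommand\sem[1]{\llbracket #1\rrbracket}
\newcommand\pop[2]{#1\langle #2\rangle}
\newcommand\To{\Rightarrow}
\newcommand\seq{\,;\,}

\title{The Functional Machine Calculus:\\ Strong Normalization by Frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Functional Machine Calculus (FMC) extends the lambda-calculus with multiple stacks and sequential composition. Barrett, Heijltjes, and McCusker proved that its simply-typed terms are strongly normalizing, by interpreting them as monotone functionals. A later proof by Heijltjes measures runs of the stack machine.

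We give a shorter proof, which uses no measure. A function type is read as a specification that must hold on top of any memory and in front of any continuation, typed or not. Given the basic laws of substitution, the proof consists of one combinatorial lemma, one induction on types, and one induction on typing derivations. It covers open terms, base types, and any set of locations.
\end{abstract}

\section{Introduction}

Adding effects to a typed functional language usually puts termination at risk: higher-order store alone is enough to define recursion. The Functional Machine Calculus (FMC) of Heijltjes~\cite{FMC1} avoids this. It treats function arguments, store, and input/output uniformly as stacks, and its types record what a term takes from each stack and what it leaves there. Barrett, Heijltjes, and McCusker~\cite{FMC2} showed that these types make beta-reduction strongly normalizing. That theorem is our subject. We do not revisit the domain-theoretic and categorical results of their paper.

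The original proof~\cite[Section~5]{FMC2} (see also~\cite{Barrett}) follows Gandy~\cite{Gandy} in assigning a monotone functional to each typed term. It shows that the assignment is well defined and monotone, and that it respects weakening, composition, substitution, and the permutation of actions. Two further inductions show that reduction decreases the functional weakly and an associated number strictly. Subject reduction is used throughout. Heijltjes~\cite[Section~9]{FMC3} later gave a proof in two stages, for a calculus extended with control flow. Reducibility first shows that typed terms have a finite evaluation, in a form of machine evaluation that also runs arguments and counts pop transitions. A combinatorial argument then compares this count with reduction. In~\cite{Quant} he characterizes strong normalization by quantitative types and perpetual evaluation. All three approaches pass through an auxiliary quantity, which must be shown to exist and then shown to decrease.

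Here we apply Tait's method~\cite{Tait} to strong normalization directly. The obstacle is sequential composition. In the term
\[
  [N]a.\,x.\,\pop ay.\,M
\]
the variable $x$ separates a push from a pop. Substituting the empty term $\star$ for $x$ creates a redex, and the type of its argument $N$ is unrelated to the type of $x$. Reducibility at the type of $x$ must therefore say something about the memory beneath $x$ and the code after it, although their types may be arbitrarily large. Our solution is to quantify over both, \emph{without asking that they be typed}. The typing rule for variables then holds by instantiating the quantifiers, the rules for nil and push are immediate, and only the rule for pop needs an argument about reduction.

The ingredients have well-known sources. Testing terms against continuations is the $\top\top$-lifting of Pitts and Stark~\cite{PS}, or the orthogonality of Krivine's realizability~\cite{Krivine}. It was used for strong normalization by Lindley and Stark~\cite{LS} for the computational metalanguage, by Doczkal and Schwinghammer~\cite{DS} for call-by-push-value, and by Carraro, Ehrhard, and Salibra~\cite{CES} for their stack calculus. Building a quantifier over \emph{frames} into the meaning of a specification comes from the semantics of separation logic~\cite{BTY,BY}. Reducibility for the FMC, as a way to prove termination of the machine, is due to Heijltjes~\cite{FMC1,FMC3}. Our contribution is to combine these ideas so that the measure, the machine runs, the permutation lemma, and subject reduction all become unnecessary. Unlike the quantitative proofs, ours gives no bound on the length of reductions. It assumes no result from the papers cited.

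\section{The Functional Machine Calculus}
\label{sec:calculus}

We use the calculus of~\cite{FMC2}, over a set $A$ of \emph{locations} $a,b,\dots$

\begin{definition}
\emph{Terms}, taken modulo renaming of bound variables, are given by
\[
  K,L,M,N \quad::=\quad \star ~\mid~ x.M ~\mid~ [N]a.M ~\mid~ \pop ax.M~.
\]
A term is thus a finite sequence of \emph{actions}, each a \emph{variable} $x$, a \emph{push} $[N]a$ of an argument $N$, or a \emph{pop} $\pop ax$, which binds $x$ in the rest of the sequence. We omit the final $\star$. The \emph{composition} $M\seq K$ concatenates two sequences, after renaming the binders of $M$ so that they do not capture in $K$.
\end{definition}

A \emph{substitution} $\theta$ assigns a term $\theta(x)$ to each variable, with $\theta(x)=x$ for all but finitely many $x$. It acts on terms by
\[
\begin{aligned}
  \theta\,\star &= \star & \qquad \theta([N]a.M) &= [\theta N]a.\,\theta M\\
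  \theta(x.M) &= \theta(x)\seq\theta M & \theta(\pop ax.M) &= \pop ax.\,\theta M
\end{aligned}
\]
where in the last case $x$ is chosen \emph{fresh for} $\theta$: it is fixed by $\theta$ and not free in $\theta(y)$ for $y\neq x$. The substitution $\{N/x\}$ sends $x$ to $N$ and fixes all other variables.

\begin{definition}
A \emph{head context} $H$ is a sequence of pushes and pops, with no variable actions. \emph{Beta-reduction} $\to$ is the closure under all contexts of the rule
\[
  [N]a.\,H.\,\pop ax.\,M ~\to~ H.\,\{N/x\}M
\]
where no action of $H$ is on $a$, and the binders of $H$ do not capture in $N$. The set of terms with no infinite reduction sequence is $\SN$.
\end{definition}

The side condition does not restrict locations inside the arguments of $H$. A stricter reading gives a smaller relation, to which our theorem then applies as well.

The usual laws of substitution hold. Their routine proofs are in Appendix~\ref{app:syntax}, and we use the first two without mention.

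\begin{lemma}
\label{lem:syntax}
For all terms and substitutions:
\begin{enumerate}
\item Composition is associative with unit $\star$, and $\theta(M\seq K)=\theta M\seq\theta K$.
\item $\theta'(\theta M)=(\theta'\theta)M$, where $(\theta'\theta)(x)=\theta'(\theta(x))$. If $\theta$ fixes the free variables of $M$, then $\theta M=M$.
\item If $M\to M'$, then $\theta M\to\theta M'$ and $\{M/x\}K\to^*\{M'/x\}K$.
\end{enumerate}
\end{lemma}

A \emph{memory} $S$ assigns a finite stack of terms to each location, with the top on the right. We write $US$ for the memory obtained by placing $S$ on top of $U$ at every location, and $a(N)$ for the memory whose only entry is $N$, at $a$.

\section{Simple types}

A function type gives the types of the entries that a term consumes and of those that it returns.

\begin{definition}
\emph{Types} are given by
\[
  \rho,\tau \quad::=\quad \alpha ~\mid~ \vec\sigma\To\vec\tau
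\]
where $\alpha$ is a base type, and a \emph{memory type} $\vec\sigma$ assigns a finite list of types to each location. Concatenation $\vec\upsilon\,\vec\sigma$ and singletons $a(\rho)$ are as for memories. The typing rules are in Figure~\ref{fig:types}, where $\Gamma$ is a finite map from variables to types.
\end{definition}

\begin{figure}[ht]
\begin{gather*}
  \frac{}{\Gamma,\,x:\alpha\vdash x:\alpha}~\mathsf{base}
  \qquad
  \frac{}{\Gamma\vdash\star:\vec\tau\To\vec\tau}~\mathsf{nil}
  \qquad
  \frac{\Gamma,\,x:\vec\rho\To\vec\sigma~\vdash~ M:\vec\upsilon\,\vec\sigma\To\vec\tau}
       {\Gamma,\,x:\vec\rho\To\vec\sigma~\vdash~ x.M:\vec\upsilon\,\vec\rho\To\vec\tau}~\mathsf{var}
\\[2ex]
  \frac{\Gamma\vdash N:\rho\qquad\Gamma\vdash M:\vec\sigma\,a(\rho)\To\vec\tau}
       {\Gamma\vdash[N]a.M:\vec\sigma\To\vec\tau}~\mathsf{app}
  \qquad
  \frac{\Gamma,\,x:\rho\vdash M:\vec\sigma\To\vec\tau}
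       {\Gamma\vdash\pop ax.M:\vec\sigma\,a(\rho)\To\vec\tau}~\mathsf{abs}
\end{gather*}
\caption{Simple types for the FMC}
\label{fig:types}
\end{figure}

These are the rules of~\cite{FMC2}, except that we write input types in the same order as stacks, where that paper reverses them. A term mentions finitely many locations, and deleting all other locations from the types in its derivation leaves a valid derivation. We may therefore assume that $A$ is finite.

\section{Strong normalization}
\label{sec:SN}

We begin with the one fact about reduction that needs work. It is the FMC form of the familiar expansion property of strongly normalizing $\lambda$-terms (see~\cite{RSSX}). Let $P$ and $Q$ range over \emph{push sequences}, the terms whose actions are all pushes.

\begin{lemma}[Expansion]
\label{lem:expansion}
Suppose that $Q$ has no push on $a$. If $N$ and $P\seq Q\seq\{N/x\}M$ are in $\SN$, then so is
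\[
  E ~=~ P\seq[N]a\seq Q\seq\pop ax.M~.
\]
\end{lemma}

\begin{proof}
Choose $x$ not free in $P$ or $Q$, and put $L=P\seq Q\seq M$, so that $\{N/x\}L\in\SN$. We use lexicographic induction on the pair $(N,\{N/x\}L)$, with both components ordered by reduction, and show that $E\to E'$ implies $E'\in\SN$.

The displayed actions $[N]a$ and $\pop ax$ form a redex. Neither can be paired with another action, since the push and pop of a redex are consecutive among the actions on their location. This leaves three cases.
\begin{itemize}
\item The step contracts this redex. Then $E'=\{N/x\}L\in\SN$.

\item The step is $N\to N'$. By Lemma~\ref{lem:syntax}(3), $\{N/x\}L\to^*\{N'/x\}L$, so the latter is in $\SN$. The induction hypothesis applies, with a smaller first component.

\item The step is inside an argument of $P$ or $Q$, or inside $M$, or it contracts a push of $P$ or $Q$ with a pop of $M$ on a location other than $a$. In each case
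\[
  E'=P'\seq[N]a\seq Q'\seq\pop ax.M'
\]
for push sequences $P',Q'$ without $x$ free, where $Q'$ has no push on $a$. The same step is available when the two displayed actions are erased, since this at most shortens its head context. It gives $L\to L'=P'\seq Q'\seq M'$, and so $\{N/x\}L\to\{N/x\}L'$ by Lemma~\ref{lem:syntax}(3). The induction hypothesis applies, with the same first component and a smaller second one.\qedhere
\end{itemize}
\end{proof}

As in~\cite{FMC2,Quant}, a memory can be turned into a sequence of pushes. Pushes on different locations may be interleaved in many ways. We quantify over all of them, which saves us from proving that the choice is immaterial.

\begin{definition}
A \emph{loader} for a memory $S$ is a push sequence whose pushes on each location $a$ list the stack of $S$ at $a$, from bottom to top. We write
\[
  S\perp M \qquad\text{if}\qquad P\seq M\in\SN\ \text{ for every loader $P$ of $S$.}
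\]
For a set $X$ of memories, $X\perp M$ means that $S\perp M$ for all $S\in X$, and $UX$ is the set $\{US\mid S\in X\}$.
\end{definition}

\begin{lemma}
\label{lem:perp}
The relation $\perp$ has the following properties.
\begin{enumerate}
\item If $S\perp M$, then $M$ and the entries of $S$ are in $\SN$.
\item If the entries of $S$ are in $\SN$, then $S\perp\star$, and $S\perp x.M$ for all $M\in\SN$.
\item If $S\,a(N)\perp M$, then $S\perp[N]a.M$.
\item If $S\perp\{N/x\}M$ and $N\in\SN$, then $S\,a(N)\perp\pop ax.M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The memory $S$ has a loader $P$, and these terms are subterms of $P\seq M$.

(2) In $P\seq\star$ and $P\seq x.M$ no push of $P$ can meet a pop. Every step is therefore inside an argument of $P$ or inside $M$, and preserves the shape of the term.

(3) If $P$ is a loader for $S$, then $P\seq[N]a$ is one for $S\,a(N)$.

(4) Split a loader for $S\,a(N)$ at its last push on $a$, as $P\seq[N]a\seq Q$. Then $P\seq Q$ is a loader for $S$, and Lemma~\ref{lem:expansion} applies.
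\end{proof}

We now interpret types. A term is reducible at $\vec\sigma\To\vec\tau$ if placing it in front of any code that accepts $\vec\tau$ gives code that accepts $\vec\sigma$, whatever lies further down in memory.

\begin{definition}
\label{def:red}
The set $\sem\tau$ of \emph{reducible} terms is given by
\begin{align*}
  \sem\alpha &~=~ \SN\\
  \sem{\vec\sigma\To\vec\tau} &~=~
  \{\,M \mid \text{for all $U$ and $K$, if } U\sem{\vec\tau}\perp K
  \text{ then } U\sem{\vec\sigma}\perp M\seq K\,\}
\end{align*}
where $\sem{\vec\tau}$ is the set of memories obtained from $\vec\tau$ by replacing each entry $\rho$ with a term in $\sem\rho$.
\end{definition}

The \emph{frame} $U$ ranges over all memories and the \emph{continuation} $K$ over all terms. Since neither is typed, this is an ordinary recursion on types.

\begin{lemma}
\label{lem:candidates}
For every type $\tau$, the set $\sem\tau$ contains all variables and is contained in $\SN$.
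\end{lemma}

\begin{proof}
By induction on the type. Base types are immediate. For $\vec\sigma\To\vec\tau$, the induction hypothesis shows that $\sem{\vec\sigma}$ and $\sem{\vec\tau}$ are non-empty, and that their memories have entries in $\SN$. We use Lemma~\ref{lem:perp}(1,2).

Suppose $U\sem{\vec\tau}\perp K$. Then $K$ and the entries of $U$ are in $\SN$, so $U\sem{\vec\sigma}\perp x.K$. Hence every variable $x$ is reducible.

Suppose $M$ is reducible, and take the empty frame and $K=\star$. Since $\sem{\vec\tau}\perp\star$, we obtain $\sem{\vec\sigma}\perp M$. Hence $M\in\SN$.
\end{proof}

\begin{lemma}
\label{lem:fundamental}
If $\Gamma\vdash M:\tau$, and $\theta(x)\in\sem\rho$ for every $x:\rho$ in $\Gamma$, then $\theta M\in\sem\tau$.
\end{lemma}

\begin{proof}
By induction on the derivation, with the notation of Figure~\ref{fig:types}. The case $\mathsf{base}$ is the assumption on $\theta$. The other four rules conclude with output type $\vec\tau$, so fix $U$ and $K$ such that $U\sem{\vec\tau}\perp K$.
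\begin{itemize}
\item Case $\mathsf{nil}$. We need $U\sem{\vec\tau}\perp\star\seq K$, which is what we assumed.

\item Case $\mathsf{var}$. Let $V\in\sem{\vec\upsilon}$. The induction hypothesis gives $UV\sem{\vec\sigma}\perp\theta M\seq K$. Now use $\theta(x)\in\sem{\vec\rho\To\vec\sigma}$ with the frame $UV$ and the continuation $\theta M\seq K$. This gives
\[
  UV\sem{\vec\rho}~\perp~\theta(x)\seq\theta M\seq K~=~\theta(x.M)\seq K~.
\]

\item Case $\mathsf{app}$. Let $S\in\sem{\vec\sigma}$. The induction hypotheses give $\theta N\in\sem\rho$, and then $US\,a(\theta N)\perp\theta M\seq K$. By Lemma~\ref{lem:perp}(3),
\[
  US~\perp~[\theta N]a.(\theta M\seq K)~=~\theta([N]a.M)\seq K~.
\]

\item Case $\mathsf{abs}$. Let $S\in\sem{\vec\sigma}$ and $N\in\sem\rho$, and take $x$ fresh for $\theta$ and not free in $K$. Let $\theta'$ send $x$ to $N$ and agree with $\theta$ elsewhere. The induction hypothesis gives $US\perp\theta'M\seq K=\{N/x\}(\theta M\seq K)$. Since $N\in\SN$ by Lemma~\ref{lem:candidates}, Lemma~\ref{lem:perp}(4) gives
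\[
  US\,a(N)~\perp~\pop ax.(\theta M\seq K)~=~\theta(\pop ax.M)\seq K~.\qedhere
\]
\end{itemize}
\end{proof}

\begin{theorem}[Strong Normalization]
\label{thm:sn}
If $\Gamma\vdash M:\tau$, then every beta-reduction sequence from $M$ is finite.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:candidates}, the identity substitution meets the hypothesis of Lemma~\ref{lem:fundamental}. Hence $M\in\sem\tau\subseteq\SN$.
\end{proof}

\begin{remark}
It is noted in~\cite{FMC2} that the theorem persists when eta-reduction is added. This too needs no interpretation of terms: Appendix~\ref{app:eta} shows that every term in $\SN$, typed or not, is strongly normalizing for beta and eta together.
\end{remark}

\section{Further work}

The proof uses only two facts about $\sem\alpha$, namely those of Lemma~\ref{lem:candidates}. This suggests taking the sets with these two properties as reducibility candidates for a polymorphic FMC, in which the quantifier over frames would correspond to polymorphism in the rest of the memory. Another direction is the calculus with control flow of~\cite{FMC3}, where one would expect a continuation for each exit of a term. We have not worked out either extension.

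\appendix

\section{Details for Section~\ref{sec:calculus}: Substitution}
\label{app:syntax}

\begin{proof}[Proof of Lemma~\ref{lem:syntax}]
Bound variables are chosen fresh throughout.

(1) Composition is concatenation, and a substitution acts on a sequence one action at a time.

(2) Both claims follow by induction on $M$. The only case that is not immediate is a variable action in the first claim, where (1) gives $\theta'(\theta(x)\seq\theta M)=(\theta'\theta)(x)\seq\theta'(\theta M)$.

(3) Let $M\to M'$. Then $K\seq M\to K\seq M'$, since $K\seq{-}$ is a context. We show $M\seq K\to M'\seq K$ and $\theta M\to\theta M'$ by induction on the position of the redex. At the root, $M=[N]a.H.\pop ay.L$. Since $H$ has no variable actions, $\theta H$ is a head context on the same locations. By (1) and (2),
\begin{align*}
  M\seq K &~=~[N]a.H.\pop ay.(L\seq K) ~\to~ H.\{N/y\}(L\seq K) ~=~ M'\seq K\\
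  \theta M &~=~[\theta N]a.\theta H.\pop ay.\theta L ~\to~ \theta H.\{\theta N/y\}\theta L ~=~ \theta M'~.
\end{align*}
The inductive cases are immediate, using closure under $\theta(z)\seq{-}$ when $M$ begins with a variable $z$. Finally, $\{M/x\}K\to^*\{M'/x\}K$ follows by induction on $K$. The only case of interest is $K=x.L$, where
\[
  M\seq\{M/x\}L~\to~M'\seq\{M/x\}L~\to^*~M'\seq\{M'/x\}L~.\qedhere
\]
\end{proof}

\section{Details for Section~\ref{sec:SN}: Eta-reduction}
\label{app:eta}

This appendix is not needed for Theorem~\ref{thm:sn}. \emph{Eta-reduction} is the closure under all contexts of
\[
  \pop ax.\,H.\,[x]a.\,M~\to_\eta~H.\,M
\]
where $H$ has no action on $a$ and does not bind $x$, and $x$ is not free in $H.M$. The argument below is a standard one by quasi-commutation~\cite{BD}.

\begin{proposition}
A term in $\SN$ has no infinite sequence of beta- and eta-steps.
\end{proposition}

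\begin{proof}
We claim that if $L\to_\eta L_1\to L_2$, then $L\to L'\to_{\beta\eta}^*L_2$ for some $L'$. Take all bound variables to be distinct. The eta-step only erases a pair of actions $\pop ax$ and $[x]a$. So the push $[N]b$ and the pop $\pop by$ of the beta-step are already present in $L$, with no variable action between them.

If they form a redex in $L$, contract it. This leaves one copy of the pair, or any number of copies if the pair lies inside the pushed argument. Each copy is still an eta-redex. Indeed, no variable action lies between its two members, so substitution inserts no action there, and its bound variable gains no further occurrence. Contracting these copies gives $L_2$.

Otherwise $a=b$, and a member of the pair lies between the push and the pop. As no action on $a$ separates the two members, both lie there. Thus $L$ has a subterm
\[
  [N]a.\,H_1.\,\pop ax.\,H.\,[x]a.\,H_2.\,\pop ay.\,M
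\]
with no action on $a$ in $H_1$, $H$, or $H_2$. Two beta-steps take this to $H_1.H.H_2.\{N/y\}M$, and so take $L$ to $L_2$. This proves the claim.

Now argue by induction on $L\in\SN$, ordered by beta-reduction. Eta-steps shorten terms, so an infinite sequence from $L$ would contain a beta-step. Repeated use of the claim brings a beta-step to the front. A beta-reduct of $L$ would then have an infinite sequence, contrary to the induction hypothesis.
\end{proof}

\end{document}
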